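\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\title{Nonlinear Equilibria in Gaussian Models of Informed Trading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trading models with normal shocks are usually solved by guessing a linear strategy. In Kyle's one-period model, this guess was recently shown to miss no equilibrium. We ask when the same holds for a trader who also has a private motive and a quadratic holding cost. The linear equilibrium is the only one if it pays her at least what she would earn were her valuation public. If it pays less, a nonlinear pure-strategy equilibrium exists, except possibly at countably many costs. There are no exceptions when information accounts for at least five ninths of the variance of her valuation. A nonlinear equilibrium also exists, without any cost, when an insider overweights her signal by any factor in $(1,1.05]$. Uniqueness in Kyle's model therefore fails under arbitrarily small overconfidence.
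\end{abstract}

\section{Introduction}

Large investors rarely trade on information alone. They also rebalance and hedge, and they sometimes put too much faith in their research. Dealers observe none of these motives, and they see the investor's order only after it has been mixed with other orders. Much of what theory says about the resulting prices comes from models with normal shocks, in which one conjectures a linear strategy and solves for its slope. That procedure leaves open whether the same market has other equilibria.

We study this question in the one-period market of Kyle (1985), with two familiar additions. The trader's valuation may differ from the expected value of the asset, and her position may carry a quadratic cost. Strategies are unrestricted. The model covers an informed investor who also hedges an inventory, as well as an overconfident insider of the kind studied by Odean (1998) and Benos (1998).

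The answer turns on whether the trader would like her valuation to be made public. With a positive cost, the linear equilibrium is unique if she weakly prefers it to full information. If she strictly prefers full information, a nonlinear equilibrium also exists, subject to an explicit condition that excludes at most countably many costs. A pure speculator earns nothing once her information is public, so uniqueness holds for her at every cost. A trader with any private motive prefers full information when noise trading is light enough.

The intuition comes from traders with extreme valuations. In the linear equilibrium, a large order is attributed partly to noise. This gives the trader a favorable price, but it also means that each additional unit moves the price. If extreme types instead place orders so large that they are recognized, they lose the favorable price but face almost no further price impact. When that exchange is worthwhile, less extreme types want to follow. We show that this unraveling cannot stay confined to the far tails, and we use this fact to obtain a second equilibrium.

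The mechanism does not require a holding cost. If a risk-neutral insider overweights her signal by up to five percent, the market has a nonlinear equilibrium, however small the bias.

Our results build on the literature on uniqueness in Kyle's model. After contributions by Boulatov, Kyle, and Livdan (2012) and McLennan, Monteiro, and Tourky (2017), Monteiro and Tourky (2026) proved that the original one-period model has only the linear equilibrium. Theirs is the closest paper to ours. They bound the noise traders' loss from above using Bayesian pricing, and from below using the square root of the insider's value function. Our uniqueness proof adapts both bounds. We find the parameters for which the two bounds meet, and show by a different argument that uniqueness generically fails for the others. Other uniqueness theorems let the insider observe the noise trades (Rochet and Vila, 1994) or combine trading penalties with uniform shocks (Carr\'e, Collin-Dufresne, and Gabriel, 2022). Lambert, Ostrovsky, and Panov (2018) allow general Gaussian information and prove uniqueness among linear equilibria. Sonntag (2026, Appendix C) proves local uniqueness in the frictionless game from the two-band form of its linearization in the Hermite basis. The same structure enters our Lemma~\ref{linest}.

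Nonlinear equilibria are known in two neighboring settings. Without noise traders, an informed hedger plays a signaling game that can have many separating equilibria (Glosten, 1989; Bhattacharya and Spiegel, 1991). With price-taking investors, P\'alv\"olgyi and Venter (2016) construct equilibria with discontinuous prices. Neither construction applies here, since normal noise puts every order flow on the equilibrium path and makes the price smooth. Our use of price limits resembles the approximation by bounded supports in Mailath and N\"oldeke (2008). The principle that a repelling fixed point cannot be the only one goes back to Browder (1965).

\section{The Model}

A trader privately observes her marginal valuation $\tilde\theta\sim N(0,1)$ and submits a market order $x$. Competitive risk-neutral dealers observe $\tilde y=x+\tilde u$, where $\tilde u\sim N(0,1)$ is independent of all other variables. The expected value of the asset given $\theta$ is $\alpha\theta$, with $\alpha\in(0,1]$. Dealers therefore set the price $\alpha P(y)$, where $P(y)$ is their expectation of $\tilde\theta$. The trader's payoff is
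\[
x\big(\theta-\alpha P(x+u)\big)-\frac c2x^2,\qquad c\geq0.
\]
Kyle's model is the case $(\alpha,c)=(1,0)$. Section~\ref{sec:cs} restores general variances.

For the hedging interpretation, let the trader know the asset value $v$ and her inventory $e$, which are independent centered normal variables, and let her pay $c(x+e)^2/2$. Then $\theta=v-ce$, and $\alpha$ is the share of the variance of $\tilde\theta$ due to $\tilde v$. For the overconfidence interpretation, let the correct expectation of the asset given her signal be $\alpha\theta$, while she believes it to be $1/\alpha$ times as large.

Let $\phi$ be the standard normal density. A strategy is a Borel function $X:\mathbb R\to\mathbb R$, and we identify strategies that agree almost everywhere. Bayes' rule gives
\begin{equation}\label{bayes}
P(y)=\frac{1}{f(y)}\int\theta\,\phi(\theta)\phi(y-X(\theta))\,d\theta,\qquad
f(y)=\int\phi(\theta)\phi(y-X(\theta))\,d\theta.
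\end{equation}
Since $f>0$, there are no off-path beliefs to choose. Write $F(z)=\E P(z+\tilde u)$.

\begin{definition}
A strategy $X$ is an equilibrium if, with $P$ given by (\ref{bayes}), the order $X(\theta)$ attains
\begin{equation}\label{value}
W(\theta)=\sup_{z\in\mathbb R}\Big\{z\big(\theta-\alpha F(z)\big)-\frac c2z^2\Big\}
\end{equation}
for almost every $\theta$. It is symmetric if $X$ is odd, and nonlinear if $X$ is not affine.
\end{definition}

As a benchmark, suppose that $c>0$ and $\theta$ is public. The price is then $\alpha\theta$ whatever the order. The trader buys $(1-\alpha)\theta/c$ and earns the \emph{full-information payoff} $(1-\alpha)^2\theta^2/(2c)$.

\section{Optimal Trading}

\subsection{Prices under Noisy Order Flow}

We begin with properties that do not depend on linearity. The first says that dealers never infer a type much more extreme than one that could plausibly have placed the order.

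\begin{lemma}\label{price}
Let $X$ be any strategy.
\begin{itemize}
\item[(i)] If $|X(\tilde\theta)-x|\leq d$ with probability at least $\pi>0$, then, for all $y$,
\[
P(y)^2\leq 2\log(1/\pi)+(|y-x|+d)^2.
\]
In particular, $P$ grows at most linearly, $F$ is smooth, and $F'(z)=\E[\tilde uP(z+\tilde u)]$.
\item[(ii)] $P'(y)=\operatorname{Cov}(\tilde\theta,X(\tilde\theta)\mid y)$. Hence $P$ and $F$ are nondecreasing if $X$ is.
\end{itemize}
\end{lemma}

\begin{lemma}\label{best}
For any function $F$, optimal orders in (\ref{value}) are nondecreasing in $\theta$, and at most countably many types have more than one. Suppose that $c>0$ and $F$ is smooth and nondecreasing. Then every type has an optimal order. Each optimal order $x$ has the sign of $\theta-\alpha F(0)$ and satisfies $c|x|\leq|\theta-\alpha F(0)|$ and
\begin{equation}\label{foc}
\theta=cx+\alpha F(x)+\alpha xF'(x),\qquad 2W(\theta)=x^2\big(c+2\alpha F'(x)\big).
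\end{equation}
Moreover, $W$ is convex and $W'(\theta)=x$ for almost every $\theta$.
\end{lemma}

The first claim shows that mixed strategies would add no equilibria. When $c>0$, we take equilibrium strategies to be optimal at every $\theta$, and odd if they are symmetric. A symmetric equilibrium has $F(0)=W(0)=0$.

\begin{lemma}\label{linear}
Suppose that $c>0$ or $\alpha>1/2$. There is exactly one affine equilibrium. It has $X(\theta)=\beta\theta$, $P(y)=\ell y$, and $W(\theta)=\beta\theta^2/2$, where $\beta>0$ is determined by
\begin{equation}\label{beta}
c\beta+2\alpha q=1,\qquad q\equiv\frac{\beta^2}{1+\beta^2},\qquad \ell\equiv\frac{\beta}{1+\beta^2}.
\end{equation}
Further,
\begin{equation}\label{equiv}
c\beta\geq(1-\alpha)^2\iff q\leq1-\frac\alpha2\iff c\geq c_0\equiv(1-\alpha)^2\sqrt{\frac{\alpha}{2-\alpha}}.
\end{equation}
\end{lemma}

For $c>0$, the first condition in (\ref{equiv}) says that the linear equilibrium pays every type at least her full-information payoff.

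\subsection{Equilibrium Trading}

Our existence result uses a nondegeneracy condition. The best-response map, linearized at $\beta\theta$, multiplies the leading coefficient of a polynomial perturbation of degree $k$ by
\[
\mu_k\equiv\alpha(k+1)q^k\big(q-k(1-q)\big).
\]

\begin{definition}
Given $\alpha$, the cost $c$ is regular if $\mu_k\neq1$ for every odd $k\geq1$.
\end{definition}

\begin{lemma}\label{regular}
If $\alpha\geq5/9$, every $c\geq0$ is regular. For any $\alpha$, the positive costs that are not regular form an at most countable set with no positive accumulation point.
\end{lemma}

\begin{proposition}\label{main}
Let $\alpha\in(0,1]$ and $c>0$.
\begin{itemize}
\item[(i)] If $c\geq c_0$, the linear equilibrium is the only equilibrium.
\item[(ii)] If $c<c_0$ and $c$ is regular, there is also a symmetric nonlinear equilibrium.
\end{itemize}
In particular, for $\alpha\geq5/9$, the equilibrium is unique if and only if the trader weakly prefers the linear equilibrium to full information.
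\end{proposition}

For example, at $\alpha=3/5$ the equilibrium is unique exactly when $c\geq0.16\sqrt{3/7}\approx0.105$.

Part (i) rests on two relations between the trader's expected payoff $\Pi=\E W(\tilde\theta)$ and the average slope $\Lambda=\E F'(X(\tilde\theta))$. The first comes from her optimality and the second from Bayes' rule. At $(\alpha,c)=(1,0)$, they correspond to the two bounds of Monteiro and Tourky (2026).

\begin{lemma}\label{bounds}
Let $X$ be an equilibrium with $c>0$.
\begin{itemize}
\item[(i)] $2\Pi(c+2\alpha\Lambda)\geq1$, with equality only if $X$ is linear.
\item[(ii)] With $\xi=X(\tilde\theta)-\beta\tilde\theta$ and $\zeta=P(\tilde y)-\ell(\beta\tilde\theta+\tilde u)$,
\begin{equation}\label{identity}
\Pi+\alpha\beta^2\Lambda=\beta-\frac{c\beta^2}{2}-\E\Big[\alpha\beta(1+\beta^2)\zeta^2-\alpha(\beta^2-1)\xi\zeta+\frac c2\xi^2\Big].
\end{equation}
\end{itemize}
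\end{lemma}

By the first relation, the left side of (\ref{identity}) is strictly larger in a nonlinear equilibrium than in the linear one. The second rules this out if the quadratic form in brackets is nonnegative, which is the case exactly when $c\geq c_0$. Section~\ref{sec:limits} explains why a new equilibrium appears below that same threshold.

\subsection{Comparative Statics}\label{sec:cs}

\begin{corollary}\label{units}
Let the valuation and the noise trades have standard deviations $\sigma_\theta$ and $\sigma_u$, and let the cost be $\gamma x^2/2$ with $\gamma>0$. The equilibrium is unique if $\sigma_u\geq c_0\sigma_\theta/\gamma$. A nonlinear equilibrium exists for all but countably many smaller $\sigma_u>0$.
\end{corollary}

A little noise is thus not enough to select the linear equilibrium when the trader has a private motive. The next result compares outcomes, using the fact that $\alpha\Lambda$ is both the average price impact and the noise traders' expected loss.

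\begin{corollary}\label{rank}
Let $c>0$. Relative to the linear equilibrium, any nonlinear equilibrium has a strictly higher expected payoff for the trader or a strictly higher average price impact.
\end{corollary}

\section{Price Limits}\label{sec:limits}

To prove Proposition~\ref{main}(ii), we perturb the game. For $B\in(0,\infty]$, the game $(c,B)$ replaces $P$ in the trader's payoff by
\[
P^B(y)=\max\{-B,\min\{P(y),B\}\},
\]
so that $F(z)=\E P^B(z+\tilde u)$. The original game is $(c,\infty)$. Lemma~\ref{best} and the conventions that follow it apply to all these games.

\begin{lemma}\label{exist}
\begin{itemize}
\item[(i)] If $c>0$, the game $(c,B)$ has a symmetric equilibrium.
\item[(ii)] Let $X_j$ be symmetric equilibria of games $(c_j,B_j)\to(c,\infty)$, with $c_j>0$ and $\sup_j|X_j(\theta)|<\infty$ for every $\theta$. Then a subsequence converges pointwise to a symmetric equilibrium of $(c,\infty)$.
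\end{itemize}
\end{lemma}

A wide limit almost never binds, so one might expect some equilibrium of $(c,B)$ to lie close to the linear one. Among symmetric equilibria, this fails when $c<c_0$.

\begin{proposition}\label{repel}
Let $c\in[0,c_0)$ be regular, with $\alpha>1/2$ if $c=0$. Let $X_j$ be symmetric equilibria of games $(c_j,B_j)\to(c,\infty)$, with $c_j>0$. If $X_j(\theta)\to\beta\theta$ almost everywhere, then, for all large $j$, $B_j=\infty$ and $X_j$ is the linear equilibrium at cost $c_j$.
\end{proposition}

The proof follows the first type that departs from linear behavior. Under a finite limit, type $B$ can secure her full-information payoff, so there is such a type, say $R\leq B$. Regularity rules out a gradual departure, and orders must jump near $R$. The jump cannot lead to orders that are still priced linearly, because these are worse than the linear order. It must lead to orders at which the trader is recognized, where she earns approximately her full-information payoff. Yet her payoff must also be close to that of slightly lower types, who earn the linear payoff. For large $R$, the two requirements conflict when $c<c_0$.

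As the limit widens, equilibria therefore converge along a subsequence to an equilibrium of the original game that is not the linear one.

\section{Discussion and Extensions}

\subsection{Overconfidence without Holding Costs}

At $c=0$, an overconfident insider would perceive unbounded gains under full information. Proposition~\ref{main} then suggests multiplicity for any small bias. The difficulty is that the cost no longer bounds orders. Adverse selection supplies a substitute bound.

\begin{lemma}\label{compact}
Let $\alpha\in[20/21,1)$. For every $\theta$ there is $M$ such that $|X(\theta)|\leq M$ in every symmetric equilibrium of every game $(c,\infty)$ with $c\in(0,1]$.
\end{lemma}

\begin{proposition}\label{over}
If $c=0$ and $\alpha\in[20/21,1)$, there is a symmetric nonlinear equilibrium in addition to the linear one.
\end{proposition}

After rescaling payoffs, the insider maximizes $z(K\theta-F(z))$ with $K=1/\alpha$. Monteiro and Tourky (2026) prove uniqueness at $K=1$. Proposition~\ref{over} shows that it fails for every $K\in(1,1.05]$.

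\subsection{Remaining Cases}

We do not decide uniqueness at the exceptional costs of Lemma~\ref{regular} that lie below $c_0$, or at $c=0$ with $\alpha<20/21$. The constant $20/21$ has not been optimized. Our nonlinear equilibria come from a fixed-point argument, which neither counts them nor gives a closed form.

\section{Empirical Implications}

In the linear equilibrium, $q$ is the strategic trader's share of the variance of order flow. Condition (\ref{equiv}) can therefore be checked from a calibrated linear model with a positive cost. If that share is at most one half, the calibration has no other equilibrium, whatever the mix of motives. If it exceeds $1-\alpha/2$, the same primitives generically support a second equilibrium. The price schedule in that equilibrium is nonlinear, since an affine schedule would induce an affine strategy. Nonlinear price impact is thus consistent with normal fundamentals and normal liquidity trades.

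\section{Conclusion}

Whether linearity is a result or an assumption in a Gaussian trading model depends on the trader's motives. It is a result when she values the cover that noise provides. When she would rather be recognized, extreme types have an incentive to separate, and a nonlinear equilibrium generically exists. Kyle's original model lies on the boundary between the two cases. It remains to be seen whether a similar criterion applies with several traders or several rounds of trading.

\section*{Appendix}

Throughout, $s=\sqrt{1+\beta^2}$. We use $q=\beta\ell$, $1-q=s^{-2}$, and $c+2\alpha\ell=1/\beta$.

\paragraph{Proof of Lemma \ref{price}.}
Let $m=\E\,e^{-(y-X(\tilde\theta))^2/2}\geq\pi e^{-(|y-x|+d)^2/2}$. The posterior density of $\tilde\theta$ is at most $\phi/m$. By Jensen's inequality, for every $t$,
\[
tP(y)\leq\log\E[e^{t\tilde\theta}\mid y]\leq t^2/2-\log m.
\]
Setting $t=P(y)$ gives the bound. Taking $x=0$, $\pi=1/2$, and $d$ large gives linear growth, so the Gaussian convolution $F$ can be differentiated under the integral.

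For (ii), differentiate (\ref{bayes}), which is legitimate because $\phi'$ is bounded. If $\theta'$ and $\theta''$ are independent draws from the posterior, the result can be written as
\begin{equation}\label{cov}
P'(y)=\tfrac12\E\big[(\theta'-\theta'')(X(\theta')-X(\theta''))\big].
\end{equation}
This is nonnegative when $X$ is nondecreasing.\qed

\paragraph{Proof of Lemma \ref{best}.}
If $x$ and $x'$ are optimal for $\theta$ and $\theta'$, adding the two optimality inequalities gives $(\theta-\theta')(x-x')\geq0$. Types with several optimal orders thus correspond to disjoint open intervals of orders, so there are at most countably many.

If $F$ is nondecreasing and $c>0$, the objective is at most $z(\theta-\alpha F(0))-cz^2/2$, so a maximum exists. The first equation in (\ref{foc}) is the first-order condition, and substituting it into the objective gives the second. The first equation also gives $\theta-\alpha F(0)\geq cx$ if $x>0$, the reverse inequality if $x<0$, and equality if $x=0$. Finally, $W$ is a supremum of affine functions and has $x$ as a subgradient at $\theta$.\qed

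\paragraph{Proof of Lemma \ref{linear}.}
An affine equilibrium $X=a+\beta\theta$ has $\beta\geq0$ and $F(z)=\ell(z-a)$. The first-order condition requires $(c+2\alpha\ell)\beta=1$ and $(c+\alpha\ell)a=0$. Thus $a=0$ and (\ref{beta}) holds. The function $c\beta+2\alpha q$ is strictly increasing in $\beta$ and crosses one exactly once. At this root, the objective is $z\theta-z^2/(2\beta)$, so $\beta\theta$ is optimal.

Substituting $c\beta=1-2\alpha q$ gives the first equivalence in (\ref{equiv}). The middle condition says that $\beta\leq\beta_0\equiv\sqrt{(2-\alpha)/\alpha}$. By monotonicity, this holds if and only if $c\beta_0+2\alpha(1-\alpha/2)\geq1$, that is, $c\geq c_0$.\qed

\paragraph{Proof of Lemma \ref{regular}.}
Since $\alpha q\leq1/2$,
\[
\mu_k\leq\tfrac12(k+1)q^{k-1}\big(q-k(1-q)\big)^+,
\]
and the right side is nondecreasing in $q$. If $\alpha\geq5/9$, then $q\leq0.9$. At $q=0.9$, the right side is at most $0.8$, $0.972$, $0.79$, and $0.43$ for $k=1,3,5,7$, and it is zero for $k\geq9$.

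For general $\alpha$, $q$ is strictly decreasing in $c$. On $c\geq c_1>0$ it is bounded away from one, so $\mu_k\to0$ uniformly. For each of the finitely many remaining $k$, the equation $\mu_k=1$ is a nontrivial polynomial equation in $q$.\qed

\paragraph{Proof of Lemma \ref{bounds}.}
Write $x=X(\tilde\theta)$ and $p=P(\tilde y)$. Both are square integrable, and $\Lambda=\E[\tilde up]$.

For (i), we follow Monteiro and Tourky (2026) and define
\[
T(\theta)=\operatorname{sgn}(\theta-\alpha F(0))\sqrt{2W(\theta)}.
\]
By Lemma~\ref{best}, $W$ vanishes exactly at $\alpha F(0)$. Hence $T$ is continuous, and it is locally absolutely continuous away from that point, with
\[
T'=\big(c+2\alpha F'(X)\big)^{-1/2}\leq c^{-1/2}\quad\text{a.e.}
\]
So $T$ is Lipschitz. The Cauchy--Schwarz inequality, Stein's lemma, and Jensen's inequality give
\[
2\Pi=\E T^2\geq(\E[\tilde\theta T])^2=(\E T')^2\geq(c+2\alpha\Lambda)^{-1}.
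\]
Equality requires $T$ to be proportional to $\theta$, in which case $X=W'$ is linear.

For (ii), start from
\[
\Pi+\alpha\beta^2\Lambda=\E\big[x\tilde\theta-\alpha xp-\tfrac c2x^2+\alpha\beta^2\tilde up\big]
\]
and substitute $x=\beta\tilde\theta+\xi$ and $p=q\tilde\theta+\ell\tilde u+\zeta$. The constant term is $\beta-c\beta^2/2$. The quadratic terms are $-\alpha\E[\xi\zeta]-\frac c2\E\xi^2$. Let $r=(\tilde\theta-\beta\tilde u)/s^2$. By (\ref{beta}) and $\E[\xi\tilde u]=0$, the linear terms are
\[
\alpha q\,\E[\xi\tilde\theta]-\alpha\beta s^2\E[\zeta r]=-\alpha\beta s^2\,\E[r(\zeta-\ell\xi)].
\]
Now $\zeta-\ell\xi=p-\ell\tilde y$ is a function of $\tilde y$, so it is orthogonal to $\tilde\theta-p=r-\zeta$. We may therefore replace $r$ by $\zeta$ in the last expectation, which gives (\ref{identity}).\qed

\paragraph{Proof of Proposition \ref{main}.}
For (i), the quadratic form in (\ref{identity}) has discriminant
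\[
\alpha^2(\beta^2-1)^2-2\alpha c\beta s^2=\alpha s^2(\alpha s^2-2),
\]
where we used $c\beta s^2=s^2-2\alpha\beta^2$. By (\ref{equiv}), this is nonpositive when $c\geq c_0$. Thus $\Pi+\alpha\beta^2\Lambda\leq\beta-c\beta^2/2$. In a nonlinear equilibrium, Lemma~\ref{bounds}(i) would give
\[
\Pi>\frac{1}{2(c+2\alpha\Lambda)}\geq\beta-\frac{\beta^2}{2}(c+2\alpha\Lambda),
\]
a contradiction.

For (ii), we use Lemma~\ref{exist} and Proposition~\ref{repel}, which are proved independently below. Let $X_j$ be a symmetric equilibrium of $(c,j)$. Since $|X_j(\theta)|\leq|\theta|/c$, a subsequence converges to a symmetric equilibrium of $(c,\infty)$. Every $B_j=j$ is finite, so the limit is not $\beta\theta$. By Lemma~\ref{linear}, it is nonlinear.\qed

\paragraph{Proof of Corollaries \ref{units} and \ref{rank}.}
Measuring valuations in units of $\sigma_\theta$ and orders in units of $\sigma_u$ gives the model with $c=\gamma\sigma_u/\sigma_\theta$. Corollary~\ref{units} then follows from Proposition~\ref{main} and Lemma~\ref{regular}. Corollary~\ref{rank} follows from Lemma~\ref{bounds}(i), which holds with equality in the linear equilibrium.\qed

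\paragraph{Proof of Lemma \ref{exist}.}
Suppose that odd nondecreasing strategies $X_j$ converge pointwise to a finite $X$ and that $B_j\to B$. Dominated convergence in (\ref{bayes}) gives $P_j\to P$ pointwise. Lemma~\ref{price}(i), applied to the types $|\theta|\leq1$, gives $|P_j(y)|\leq C(1+|y|)$ uniformly in $j$. Hence $F_j\to F$ locally uniformly. If also $c_j\to c$, any finite limit of optimal orders is therefore optimal in the limit. Together with Helly's selection theorem, this proves (ii).

For (i), let $\mathcal K$ be the set of odd nondecreasing strategies with $|X(\theta)|\leq|\theta|/c$. It is convex, and it is compact in $L^2(\phi)$ by Helly's theorem and dominated convergence. For $X\in\mathcal K$, the function $F$ is odd, smooth, and nondecreasing. By Lemma~\ref{best}, the best response is unique almost everywhere and belongs to $\mathcal K$. The preceding paragraph, applied along subsequences, shows that this map is continuous. Schauder's theorem gives a fixed point.\qed

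\bigskip
The proof of Proposition~\ref{repel} uses the linearized best-response map. In the linear equilibrium, the posterior given $y$ is $N(\ell y,s^{-2})$. With $\tilde t$ drawn from this distribution, define
\begin{gather*}
Dh(y)=\E\big[(\tilde t-\ell y)(y-\beta\tilde t)h(\tilde t)\big],\qquad Gh(z)=\E\,Dh(z+\tilde u),\\
\A h(\theta)=-\alpha\beta\,\frac{d}{d\theta}\big[\theta\,Gh(\beta\theta)\big].
\end{gather*}
Write $\A_j$ for this operator at cost $c_j$.

\begin{lemma}\label{linest}
Let $c_j\to c$ with $c$ regular, let $R_j\to\infty$, and let $a\in(0,1/4)$. There is $C$ such that, for all large $j$ and every bounded odd Borel function $h$ vanishing outside $(-R_j,R_j)$,
\[
|\A_jh(\theta)|\leq Ce^{a\theta^2}\sup_{|t|<R_j}|h(t)-\A_jh(t)|\qquad\text{for all }\theta.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{linest}.}
Let $\|h\|=\sup_\theta|h(\theta)|e^{-a\theta^2}$.

\emph{Step 1: growth.} If $y=\beta\theta+\tilde u$, then $\tilde t\sim N(q\theta,1-q^2)$. The conditional expectation of $(\tilde t-\ell y)(y-\beta\tilde t)$ given $\tilde t$ is a polynomial in $(\theta,\tilde t)$. Thus $\A h$ and $(\A h)'$ are integrals of $h$ against a polynomial times the $N(q\theta,1-q^2)$ density, with coefficients continuous in $c$. The integral of $e^{at^2}$ against that density is a constant times
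\[
\exp\Big(\frac{aq^2\theta^2}{1-2a(1-q^2)}\Big).
\]
The coefficient of $\theta^2$ is less than $a$ because $a<1/2$. So there are $a'<a$ and $C$ such that, for large $j$,
\begin{equation}\label{gain}
|\A_jh(\theta)|+|(\A_jh)'(\theta)|\leq C\|h\|e^{a'\theta^2}.
\end{equation}
Also, $\A$ is a Hilbert--Schmidt operator on $L^2(\phi)$. Its squared Hilbert--Schmidt norm is the integral of a polynomial against
\[
\exp\Big(-\frac{(1+q^2)(t^2+\theta^2)-4qt\theta}{2(1-q^2)}\Big),
\]
which is finite since $q<1$.

\emph{Step 2: an odd $h\in L^2(\phi)$ with $h=\A h$ is zero.} Apply Stein's lemma twice under the posterior, using $\beta(y-\beta t)=t-s^2(t-\ell y)$. For any polynomial $g$, this gives
\[
\beta s^2Dg(y)=\E\big[\tilde tg'(\tilde t)-g''(\tilde t)-\beta^2g(\tilde t)\big].
\]
The monic Hermite polynomials satisfy $tH_k'-H_k''=kH_k$ and $(tH_k)'=(k+1)H_k+k(k-1)H_{k-2}$. The mean of $H_k$ under $N(q\theta,1-q^2)$ is $q^kH_k(\theta)$. In the orthonormal basis $e_k=H_k/\sqrt{k!}$, it follows that
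\[
\A e_k=\mu_k\Big(e_k+\frac{\sqrt{k(k-1)}}{k+1}\,e_{k-2}\Big).
\]
The coefficients $\eta_k$ of $h$ therefore satisfy $|1-\mu_k|\,|\eta_k|\leq|\mu_{k+2}|\,|\eta_{k+2}|$. Since $\mu_k\to0$, we have $|\eta_k|\leq|\eta_{k+2}|/2$ for all large $k$. The coefficients are bounded, so they vanish for all large $k$. Regularity and downward induction over odd $k$ give $h=0$.

\emph{Step 3: the estimate.} By (\ref{gain}), it suffices to bound $\|h\|$ by a constant times the supremum in the statement. If this fails, then along a subsequence there are admissible $h_j$ with $\|h_j\|=1$ for which that supremum tends to zero. Outside $(-R_j,R_j)$ we have $h_j=0$, so (\ref{gain}) gives $\|h_j-\A_jh_j\|\to0$. By (\ref{gain}) and the Arzel\`a--Ascoli theorem, a further subsequence of $\A_jh_j$ converges in $\|\cdot\|$ to some $h$. Then $h_j\to h$, so $h$ is odd and $\|h\|=1$. Dominated convergence gives $h=\A h$. Since $a<1/4$, we have $h\in L^2(\phi)$, contradicting Step 2.\qed

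\paragraph{Proof of Proposition \ref{repel}.}
The assumption $c<c_0$ means that $\alpha<1$ and $c\beta<(1-\alpha)^2$. Suppose that the conclusion fails along a subsequence. Fix constants with
\[
\beta<b_1<b_2<s,\qquad 0<4\kappa<\min\{1-b_2^2/s^2,\,(b_2-b_1)^2\}.
\]
These inequalities also hold at cost $c_j$ for large $j$. In Steps 1--5, we take $j$ large and suppress it, so that $c,\beta,\ell,s$, and $\A$ refer to cost $c_j$. All $O(\cdot)$ bounds are uniform in $j$.

\emph{Step 1: the first departure from linearity.} Let $\xi(\theta)=X(\theta)-\beta\theta$ and
\[
R=\sup\big\{\rho\geq0:\ |\xi(\theta)|\leq e^{-\kappa\rho^2}\text{ for all }|\theta|<\rho\big\}.
\]
Monotone functions that converge almost everywhere to a continuous function converge locally uniformly, so $R\to\infty$.

We claim that $R<B$. If $B=\infty$, then $\xi$ is not identically zero, so $R$ is finite. If $B<\infty$ and $R\geq B$, then $W(B)=\int_0^BX=\beta B^2/2+o(1)$. But $F\leq B$ gives $W(B)\geq(1-\alpha)^2B^2/(2c)$, which is impossible for large $j$.

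Put $\tau=e^{-\kappa R^2}$ and $h=\xi\mathbf 1_{(-R,R)}$, so that $|h|\leq\tau$. Note that $W(R)=\beta R^2/2+o(1)$.

\emph{Step 2: prices.} Let $|y|\leq b_2R$. For $|\theta|<R$,
\[
\phi(y-X(\theta))=\phi(y-\beta\theta)\big[1+h(\theta)(y-\beta\theta)+O(R^2\tau^2)\big].
\]
The product $\phi(\theta)\phi(y-\beta\theta)$ equals $f^*(y)=\phi(y/s)/s$ times the $N(\ell y,s^{-2})$ density. For $i=0,1$, let
\[
N_i=\frac1{f^*(y)}\int(\theta-\ell y)^i\phi(\theta)\phi(y-X(\theta))\,d\theta.
\]
Whatever their orders, the types $|\theta|\geq R$ contribute $O(Re^{-R^2/2}/f^*(y))=O(R\tau^2)$ to this expression, by the choice of $\kappa$. Hence $N_0=1+O(R\tau)$ and $N_1=Dh(y)+O(R^2\tau^2)$. Since $Dh(y)=O((1+|y|)\tau)$ for all $y$, we obtain
\[
P(y)=\ell y+N_1/N_0=\ell y+Dh(y)+O(R^2\tau^2).
\]
The price limit does not bind on this range, because $\ell b_2<\beta/s<1$ and $R<B$. Outside the range, $P^B(y)-\ell y-Dh(y)=O(1+|y|)$ by Lemma~\ref{price}. Convolve with $\phi$ and $\phi'$, and use $e^{-(b_2-b_1)^2R^2/2}\leq\tau^2$. For $|z|\leq b_1R$, this yields
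\begin{equation}\label{expand}
F(z)=\ell z+Gh(z)+O(R^2\tau^2),\qquad F'(z)=\ell+(Gh)'(z)+O(R^2\tau^2).
\end{equation}
On the same range, $Gh$ and its first two derivatives are $O(R\tau)$.

\emph{Step 3: orders jump near $R$.} Consider any $|\theta|\leq R+1$ with $|X(\theta)|\leq b_1R$. This includes all $|\theta|<R$. Let $g(z)=Gh(z)+z(Gh)'(z)$, so that $g$ and $g'$ are $O(R^2\tau)$ on $|z|\leq b_1R$. By (\ref{foc}) and (\ref{expand}),
\[
\xi(\theta)=-\alpha\beta\,g(X(\theta))+O(R^3\tau^2).
\]
Thus $\xi(\theta)=O(R^2\tau)$. Replacing $X(\theta)$ by $\beta\theta$ inside $g$ then gives
\[
\xi(\theta)=\A h(\theta)+O(R^4\tau^2).
\]
In particular, $h-\A h=O(R^4\tau^2)$ on $(-R,R)$. Lemma~\ref{linest} with $a=\kappa/2$ shows that every type under consideration satisfies
\[
|\xi(\theta)|=O\big(R^4\tau^2e^{\kappa(R+1)^2/2}\big)\leq e^{-\kappa(R+1)^2}.
\]
By the definition of $R$, this cannot hold for all $|\theta|<R+1$. Since $X$ is odd and nondecreasing, we conclude that $X(R+1)>b_1R$.

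\emph{Step 4: an upper bound on prices after the jump.} For $\theta\geq1$, let $J=\{\tilde\theta\geq\theta\}$. By monotonicity and Jensen's inequality,
\[
F(X(\theta))\Pr(J)\leq\E[P(\tilde y)^+\mathbf 1_J]\leq\E[\tilde\theta^+\Pr(J\mid\tilde y)]\leq\E[\tilde\theta\,\mathbf 1_J].
\]
The last step holds because $(\tilde\theta^+-\theta)(\mathbf 1_J-\Pr(J\mid\tilde y))\geq0$. The truncated normal mean $\E[\tilde\theta\mid J]$ is at most $\theta+1/\theta$, so $F(X(\theta))\leq\theta+1$.

By (\ref{foc}), $cX(\theta)\leq\theta-\alpha F(X(\theta))$. For $\theta\geq4/(1-\alpha)$, it follows that
\[
W(\theta)\geq\tfrac12X(\theta)\big(\theta-\alpha F(X(\theta))\big)\geq\tfrac14(1-\alpha)\theta X(\theta).
\]
Hence $W'\leq W$ there, so $W(R+2)\leq e^2W(R)=O(R^2)$. The same inequality then gives $X(R+2)=O(R)$.

Divide $[R+1,R+2]$ into $\lceil R\rceil$ equal intervals. On one of them, $X$ varies by $O(1)$. Fix a type $t$ in that interval and let $x=X(t)$. Then
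\begin{equation}\label{type}
b_1R<x=O(R),\qquad W(t)=\beta R^2/2+O(R).
\end{equation}
The interval has probability at least $e^{-(R+3)^2/2}$. Lemma~\ref{price}(i) gives $|P(y)|\leq\sqrt{R^2+(y-x)^2}+O(1)$. The square root is $1$-Lipschitz in $y$, so
\begin{equation}\label{upper}
F(z)\leq\sqrt{R^2+(z-x)^2}+O(1)\qquad\text{for all }z.
\end{equation}

\emph{Step 5: a lower bound.} Let $0\leq y\leq2x$. Put $m=\min\{\ell y,R-1\}$ and $\omega(\theta)=\phi(\theta)\phi(y-\beta\theta)$. On $|\theta|<R$, the actual weight $\phi(\theta)\phi(y-X(\theta))$ is within a factor of two of $\omega(\theta)$. Because $0\leq m\leq\ell y$,
\[
\omega(\theta)\geq e^{-s^2/2}\omega(m)\ \text{ on }[m,m+1],\qquad
\omega(\theta)\leq e^{-s^2(m-\theta)^2/2}\omega(m)\ \text{ for }\theta\leq m.
\]
For $\theta\leq-R$, we have $m-\theta\leq2|\theta|$ and $X(\theta)\leq0\leq y$. The actual weight of these types is therefore at most $\phi(\theta)\phi(y)\leq e^{-\theta^2/2}\omega(m)$.

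These bounds give $\E[(m-\tilde\theta)^+\mid y]=O(1)$. Since $m<B$, we have $P^B(y)\geq m-O(1)$. Now average over $y=x+\tilde u$. The event $|\tilde u|>x$ is negligible by linear growth, so
\begin{equation}\label{lower}
F(x)\geq\min\{\ell x,R\}-O(1).
\end{equation}

\emph{Step 6: the contradiction.} Pass to a subsequence along which $x/R\to z\geq b_1$ and $F(x)/R\to p$. Let $c,\beta,\ell$ again denote their limiting values. By (\ref{type})--(\ref{lower}),
\[
z(1-\alpha p)-\frac c2z^2=\frac\beta2,\qquad\min\{\ell z,1\}\leq p\leq1.
\]
If $\ell z\leq1$, the left side of the equality is at most $z-z^2/(2\beta)$. This is less than $\beta/2$ because $z>\beta$. Hence $\ell z>1$ and $p=1$.

Type $t$ can also choose the order $wR$ for any $w>0$. By (\ref{type}) and (\ref{upper}),
\[
w\Big(1-\alpha\sqrt{1+(w-z)^2}\Big)-\frac c2w^2\leq\frac\beta2,
\]
with equality at $w=z$. The derivative in $w$ must vanish there, so $1-\alpha=cz$. This forces $c>0$ and $\beta/2=(1-\alpha)^2/(2c)$, contradicting $c\beta<(1-\alpha)^2$.\qed

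\paragraph{Proof of Lemma \ref{compact}.}
Since $X$ is odd and nondecreasing, it suffices to bound $X(\theta_0)$ for each sufficiently large $\theta_0\geq3$. Below, $C$ denotes positive constants that depend only on $\alpha$ and $\theta_0$.

Set $\theta_{n+1}=\theta_n+1/\theta_n$ and $x_n=X(\theta_n)$. Call step $n$ \emph{wide} if $x_{n+1}-x_n\geq4\theta_n$. We have $\theta_{n+1}^2\leq\theta_n^2+3$. If every step were wide, then $x_n\geq4n$ and $\theta_n=O(\sqrt n)$, contradicting $x_n\leq\theta_n/c$. Let $N$ be the first step that is not wide. The lemma follows once we show that
\begin{equation}\label{squeeze}
x_0\theta_N^{20}/C\leq x_N\leq C\theta_N^{20}.
\end{equation}

\emph{Upper bound.} Write $\theta=\theta_N$. We may assume that $x_N\geq1$. First, $f(y)\leq C\phi(\theta)$ for $y\geq x_N$. This is immediate if $N=0$. Otherwise, step $N-1$ is wide, so
\[
f(y)\leq\Pr(\tilde\theta>\theta_{N-1})+\phi(4\theta_{N-1})\leq C\phi(\theta).
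\]
Divide $[\theta_N,\theta_{N+1}]$ into $\lceil4\theta\rceil$ equal intervals, each of length $\delta\geq1/(5\theta^2)$. Because step $N$ is not wide, one of them, $I$, has all its orders in $[x,x+1]$, where $x\geq x_N$ is the order of its lowest type.

Let $z$ be the order of a type in $I$. By (\ref{foc}) and $F(z)\geq0$, we have $F'(z)\leq C\theta/x$. Lemma~\ref{price}(i), applied to $I$, gives $|P(z+u)|\leq C\theta+|u|$. Integration by parts yields
\[
\E[\tilde u^2P'(z+\tilde u)]=\E[(\tilde u^3-2\tilde u)P(z+\tilde u)]\leq C\theta.
\]
Now $F'(z)=\E P'(z+\tilde u)$, $F''(z)=\E[\tilde uP'(z+\tilde u)]$, and $P'\geq0$. The Cauchy--Schwarz inequality therefore gives $|F''(z)|\leq C\theta/\sqrt x$. Differentiating (\ref{foc}) wherever $X$ is differentiable on $I$,
\[
1=\big(c+2\alpha F'(X)+\alpha XF''(X)\big)X'\leq C\theta\sqrt x\,X'.
\]
As $X$ is nondecreasing, all its difference quotients on $I$ are at least $1/(C\theta\sqrt x)$.

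For $y\in[x,x+1]$, the posterior density on $I$ is at least $\phi(\theta_{N+1})\phi(1)/f(y)\geq1/C$. Restricting (\ref{cov}) to $I\times I$ gives $P'(y)\geq\delta^4/(C\theta\sqrt x)$. Consequently,
\[
\frac{C\theta}{x}\geq F'(x)\geq\frac{1}{C\theta^9\sqrt x},
\]
so that $x_N\leq x\leq C\theta^{20}$.

\emph{Lower bound.} This is immediate if $N\leq2$, so suppose that $N>2$. For $n<N$, let $m=x_n+2\theta_n$ and $J=\{\theta_{n+1}\leq\tilde\theta\leq\theta_{n+2}\}$. If $\tilde\theta<\theta_n$ and $\tilde y>m$, then $\tilde u>2\theta_n$. If $J$ occurs and $\tilde y\leq m$, then $\tilde u\leq-2\theta_n$, because step $n$ is wide. By the Jensen and Cauchy--Schwarz inequalities,
\begin{align*}
\E[(\theta_n-P(\tilde y))^+\mathbf 1_J]
&\leq\E[(\theta_n-\tilde\theta)^+\mathbf 1_{\{\tilde y>m\}}]+\E[(\theta_n-P(\tilde y))^+\mathbf 1_{\{\tilde u\leq-2\theta_n\}}]\\
&\leq2(\theta_n+1)e^{-\theta_n^2}\leq\Pr(J),
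\end{align*}
where the last inequality holds for $\theta_0$ large. Thus $F(x_{n+2})\geq\E[P(\tilde y)\mid J]\geq\theta_n-1$. Since $\theta_{n+3}\leq\theta_n+1$, we obtain $F(X(t))\geq t-2$ for $t\in[\theta_2,\theta_N]$. On that interval,
\[
W(t)\leq X(t)\big((1-\alpha)t+2\big)\leq X(t)\,\frac{t+42}{21}.
\]
Since $W'=X$ almost everywhere, $W(t)/(t+42)^{21}$ is nondecreasing there. Combining this with $W(\theta_2)\geq x_0/\theta_0$ and $W(\theta_N)\leq\theta_Nx_N$ gives the first inequality in (\ref{squeeze}).\qed

\paragraph{Proof of Proposition \ref{over}.}
Here $c_0>0$, and every cost is regular by Lemma~\ref{regular}. Take $c_j\downarrow0$ with $0<c_j<\min\{c_0,1\}$. Proposition~\ref{main}(ii) gives symmetric nonlinear equilibria $X_j$ of $(c_j,\infty)$. By Lemmas~\ref{compact} and \ref{exist}(ii), a subsequence converges to a symmetric equilibrium of $(0,\infty)$. Each $X_j$ is nonlinear, so Proposition~\ref{repel} shows that the limit is not $\beta\theta$. By Lemma~\ref{linear}, it is nonlinear.\qed

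\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Benos, A. V. (1998). Aggressiveness and survival of overconfident traders. \emph{Journal of Financial Markets} 1, 353--383.

Bhattacharya, U., and M. Spiegel (1991). Insiders, outsiders, and market breakdowns. \emph{Review of Financial Studies} 4, 255--282.

Boulatov, A., A. S. Kyle, and D. Livdan (2012). Uniqueness of equilibrium in the single-period Kyle '85 model. Working paper.

Browder, F. E. (1965). A further generalization of the Schauder fixed point theorem. \emph{Duke Mathematical Journal} 32, 575--578.

Carr\'e, S., P. Collin-Dufresne, and F. Gabriel (2022). Insider trading with penalties. \emph{Journal of Economic Theory} 203, 105461.

Glosten, L. R. (1989). Insider trading, liquidity, and the role of the monopolist specialist. \emph{Journal of Business} 62, 211--235.

Kyle, A. S. (1985). Continuous auctions and insider trading. \emph{Econometrica} 53, 1315--1335.

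Lambert, N. S., M. Ostrovsky, and M. Panov (2018). Strategic trading in informationally complex environments. \emph{Econometrica} 86, 1119--1157.

Mailath, G. J., and G. N\"oldeke (2008). Does competitive pricing cause market breakdown under extreme adverse selection? \emph{Journal of Economic Theory} 140, 97--125.

McLennan, A., P. K. Monteiro, and R. Tourky (2017). On uniqueness of equilibrium in the Kyle model. \emph{Mathematics and Financial Economics} 11, 161--172.

Monteiro, P. K., and R. Tourky (2026). The one-period Kyle model has one equilibrium. arXiv:2607.23585.

Odean, T. (1998). Volume, volatility, price, and profit when all traders are above average. \emph{Journal of Finance} 53, 1887--1934.

P\'alv\"olgyi, D., and G. Venter (2016). Multiple equilibria in noisy rational expectations economies. Working paper.

Rochet, J.-C., and J.-L. Vila (1994). Insider trading without normality. \emph{Review of Economic Studies} 61, 131--152.

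Sonntag, S. (2026). The price of being right: A quantitative theory of the limits of market efficiency. arXiv:2612.40434.

\endgroup
\end{document}
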